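\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\wh}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Dispersive decay for the linearized Vlasov-Poisson system]{A short proof of dispersive decay for the linearized Vlasov-Poisson system on the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
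We give a short proof of the $L^\infty$ decay estimates of Han-Kwan, Nguyen and Rousset for the Vlasov-Poisson system on $\R^d\times\R^d$, $d\geq 1$, linearized at a stable analytic equilibrium. The proof expands the reciprocal of the susceptibility, which is close to a wave symbol at all time frequencies at once. It needs no symmetry of the equilibrium, and it removes the logarithmic loss from the regular part of the density.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq1$, and let $\mu(v)$ be a homogeneous equilibrium of the Vlasov-Poisson system, normalized by
\begin{equation}
\label{norma}
\mu\geq 0,\qquad \int_{\R^d}\mu(v)\,dv=1,\qquad \int_{\R^d}v\,\mu(v)\,dv=0.
\end{equation}
To first order, a perturbation $f$ of $\mu$ evolves according to
\begin{equation}
\label{linVP}
\left\{
\begin{aligned}
&\pa_t f+v\cdot\na_x f+E\cdot\na_v\mu=0,\quad (x,v)\in\R^d\times\R^d,\\
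&E=\na_x\Delta_x^{-1}\rho,\qquad \rho(t,x)=\int_{\R^d}f(t,x,v)\,dv,\\
&f|_{t=0}=f_0.
\end{aligned}
\right.
\end{equation}
Our subject is the decay of the density $\rho$ for large times.

On the torus, a uniform Penrose condition makes the density decay by phase mixing, and this persists for the nonlinear equation with analytic or Gevrey data \cite{MV,GNR}. A uniform Penrose condition is also available on the whole space when the interaction is screened \cite{BMMscreened,HNRscreened}. For \eqref{linVP} it always fails at low frequencies, because long plasma waves are hardly damped. Glassey and Schaeffer \cite{GS1,GS2} showed that decay in $L^2$ can then be very slow, or absent.

These waves do however disperse. Han-Kwan, Nguyen and Rousset \cite{HNR} proved, in every dimension and for a class of stable analytic equilibria, that $\rho$ is the sum of two dispersive waves and of a term which decays almost as for free transport. Bedrossian, Masmoudi and Mouhot \cite{BMM} independently obtained such a decomposition for the Maxwellian in dimension three. There are several later results for radial equilibria in dimension three. Ionescu, Pausader, Wang and Widmayer \cite{IPWW} found the damping rates and gave precise bounds for the Fourier transform of the Green function. Nguyen \cite{N} and Li, Nguyen and Xue \cite{LNX} treated non-analytic and compactly supported equilibria, and Bian, Grenier, Lafleche and Nguyen \cite{BGLN} treated the quantum problem uniformly in the Planck constant. As far as we know, \cite{HNR} is still the only proof that covers all dimensions and non-radial equilibria.

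The purpose of this paper is to give a short and self-contained proof of the theorem of \cite{HNR}. We assume that the Fourier transform $\wh\mu$ is of class $C^{d+6}$ and that, for some $R_0,C_0>0$,
\begin{equation}
\label{muanal}
|\pa^\alpha\wh\mu(\xi)|\leq C_0e^{-R_0|\xi|},\qquad \xi\in\R^d,\quad |\alpha|\leq d+6 .
\end{equation}
In particular $\mu+|\na\mu|\lesssim\langle v\rangle^{-d-6}$. We set
\[
Q(\xi)=3\int_{\R^d}(\xi\cdot v)^2\mu(v)\,dv,\qquad
S[g](t,x)=\int_{\R^d}g(x-tv,v)\,dv,\qquad
\|g\|_X=\|g\|_{L^1_{x,v}}+\|g\|_{L^1_xL^\infty_v}.
\]
The quadratic form $Q$ is positive definite by \eqref{norma}. For radial equilibria, the result reads as follows.

\begin{thm}
\label{thm1}
Let $d\geq1$, and let $\mu(v)=F(|v|^2/2)$ satisfy \eqref{norma} and \eqref{muanal}, with $F'<0$ on $[0,\infty)$. Then the density of the solution of \eqref{linVP} splits as $\rho=\rho^R+\rho^S_++\rho^S_-$, and for $t\geq2$,
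\begin{align}
\label{estR}
\|\rho^R(t)\|_{L^1}+t^d\|\rho^R(t)\|_{L^\infty}&\lesssim\|f_0\|_X,\\
\label{estS0}
\|\rho^S_\pm(t)\|_{L^\infty}&\lesssim \frac{1}{t^{\frac d2-1}}\|f_0\|_X,\\
\label{estS1}
\|\rho^S_\pm(t)\|_{L^\infty}&\lesssim\frac{\log t}{t^{\frac d2}}\big(\|f_0\|_X+\|\langle v\rangle\na_vf_0\|_X\big).
\end{align}
The singular parts are the dispersive waves
\[
\wh{\rho^S_\pm}(t,\xi)=A_\pm(\xi)\int_0^te^{(t-s)Z_\pm(\xi)}\,\wh{S[f_0]}(s,\xi)\,ds .
\]
Here $A_\pm$ and $Z_\pm$ depend only on $\mu$, the amplitudes $A_\pm$ are bounded and supported near $\xi=0$, and the $Z_\pm$ are roots of the dispersion relation with $\Re Z_\pm\leq0$ and $Z_\pm=\pm i(1+Q/2)+O(|\xi|^3)$.
\end{thm}

\begin{rem}
This is \cite[Theorem 1.1]{HNR}, except that \eqref{estR} and \eqref{estS0} carry a factor $\log t$ there. The general result \cite[Theorem 2.1]{HNR} and the kernel estimates \cite[Theorem 3.1]{HNR} are contained in Theorems \ref{thm2} and \ref{thmkernel} below.
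\end{rem}

Let us explain where the simplification comes from. The dispersion relation is $1+L(z,\xi)=0$, where
\begin{equation}
\label{defL}
L(z,\xi)=\int_0^\infty e^{-zt}\,t\,\wh\mu(t\xi)\,dt,\qquad \xi\neq0,\quad \Re z>-R_0|\xi|,
\end{equation}
is the susceptibility, and one has to invert the Fourier-Laplace transform of $-L/(1+L)$. It is customary to expand $L$ in powers of $|\xi|/z$. This gives no information for $|z|\lesssim|\xi|$, so the complex plane gets cut into regions, each with its own argument. We expand $1/L$ instead. Stability forbids $L$ to vanish, and we obtain
\begin{equation}
\label{idea}
\frac{L}{1+L}=\frac1{z^2+1+Q(\xi)+M(z,\xi)},\qquad |M(z,\xi)|\lesssim\frac{|\xi|^3}{|z|+|\xi|},
\end{equation}
on a \emph{whole} half-plane $\Re z\geq-2c|\xi|$. At low frequencies, the resolvent is thus a small perturbation of a Klein-Gordon resolvent. This shortens the proof in three places.
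\begin{itemize}
\item The roots, their residues and the regular part of the kernel are all contour integrals of the difference $\cR$ of the two resolvents, and one bound on $\cR$ controls them all. This replaces the region-by-region study of the dispersion relation in \cite{HNR}, the two applications of the implicit function theorem, and the decompositions in the time frequency.
\item The regular part of the kernel vanishes to second order at $\xi=0$. Plain integration by parts then bounds it pointwise, with no Littlewood-Paley decomposition, and its $L^1$ norm is integrable in time.
\item The roots come with scale-invariant derivative bounds, and these suffice for the dispersive estimate. We therefore neither need nor prove the $C^{d+2}$ regularity of $Z_\pm$ at the origin, for which \cite{HNR} uses high order expansions and symmetries of $\mu$.
\end{itemize}

The general scheme is that of \cite{HNR}: shift the contour to $\Re z=-c|\xi|$, collect two residues, subtract an explicit resolvent (there, $1/(z^2+1)$) from the remaining integral, apply stationary phase to the residues, and integrate by parts in time. The Klein-Gordon symbol is the classical Bohm-Gross relation, whose role is stressed in \cite{BMM}. Scale-invariant bounds, and vanishing of the regular part to an even higher order, were obtained for radial equilibria in dimension three in \cite{IPWW}; see also \cite{BGLN}. Finally, writing an inverse response function as an oscillator plus a memory term is a familiar device in statistical physics \cite{Mori}. Our contribution is to derive the uniform bound \eqref{idea} from the stability assumption and to deduce the whole low frequency analysis from it.

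\section{Statement of the result for general equilibria}

Radial symmetry and monotonicity serve only to check the following condition.

\medskip
\noindent{\sc Stability assumption.} We say that {\bf (H)} holds if
\[
L(z,\xi)\notin(-\infty,0]\qquad\text{whenever $\Re z\geq0$ and $\xi\neq0$.}
\]
It is enough to check this for $|\xi|=1$, because
\begin{equation}
\label{homog}
L(rz,r\xi)=r^{-2}L(z,\xi),\qquad r>0 .
\end{equation}

\begin{thm}
\label{thm2}
All the conclusions of Theorem \ref{thm1} hold for every equilibrium satisfying \eqref{norma}, \eqref{muanal} and {\rm (H)}.
\end{thm}

\noindent{\sc The assumptions of \cite{HNR}.} These are expressed through the symbols
\begin{align*}
m_{VP}(z,\xi)&=\int_0^\infty e^{-zt}\,\frac{i\xi}{|\xi|^2}\cdot\cF(\na\mu)(t\xi)\,dt,\\
m_{KE}(z,\xi)&=-\int_0^\infty e^{-zt}\,\frac{i\xi}{|\xi|^2}\cdot\cF\big((\xi\cdot v)^2\na\mu\big)(t\xi)\,dt .
\end{align*}
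The equilibrium is non-negative with mass one, and it satisfies
\begin{equation}
\label{muanalHNR}
|\wh\mu(\xi)|+|\cF(v^\alpha\na\mu)(\xi)|\lesssim e^{-R_0|\xi|},\qquad|\alpha|\leq d+8 .
\end{equation}
Up to order $d+7$, its odd moments vanish and its even moments are isotropic. In addition:
\begin{itemize}
\item[(H1)] for each $\xi\neq0$, $\inf_{\Re z\geq0}|1-m_{VP}(z,\xi)|>0$;
\item[(H2)] for each unit vector $\omega$, the only zero of $1-m_{KE}(\cdot,\omega)$ on the imaginary axis is $z=0$, and its order is exactly two.
\end{itemize}
We check in the appendix that these assumptions imply those of Theorem \ref{thm2}, and that the equilibria of Theorem \ref{thm1} satisfy (H).

\begin{rem}
Of the conditions on the moments, we have kept only $\int v\mu\,dv=0$, which a Galilean change of frame always achieves. For instance, Theorem \ref{thm2} applies to anisotropic Gaussians, by Proposition \ref{propradial}.
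\end{rem}

\noindent{\sc Notation.} We write $\wh g(\xi)=\cF g(\xi)=\int e^{-ix\cdot\xi}g(x)\,dx$. We fix a smooth function $\chi:\R^d\to[0,1]$ which equals $1$ for $|\xi|\leq1$ and $0$ for $|\xi|\geq2$. Let $a$ and $w>0$ be functions of $\xi\neq0$, and possibly of $z$ and $t$. We write
\[
a=\cO(w)\qquad\text{if}\qquad|\pa_\xi^\alpha a|\lesssim|\xi|^{-|\alpha|}\,w\quad\text{for all }|\alpha|\leq d+1,
\]
uniformly on the set under consideration. Derivatives are taken at fixed $z$ and $t$, and the weight $w$ is never differentiated. A homogeneous polynomial of degree $j$ is $\cO(|\xi|^j)$. The Leibniz rule gives
\begin{equation}
\label{rules}
\cO(w)\,\cO(w')=\cO(ww'),\qquad\qquad a=\cO(w)\ \text{ and }\ |a|\gtrsim w\quad\Longrightarrow\quad 1/a=\cO(1/w).
\end{equation}

\section{Reduction to estimates on the kernel}

Solve the first equation of \eqref{linVP} along free characteristics, integrate in $v$, and integrate by parts in $v$. This gives the Volterra equation
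\[
\rho+K*_{t,x}\rho=S[f_0],\qquad K(t,x)=t^{1-d}\mu(x/t),\qquad \wh K(t,\xi)=t\,\wh\mu(t\xi),
\]
where convolutions in time are over $[0,t]$. Since $\|K(t)\|_{L^1}=t$, the space-time convolution powers of $K$ satisfy
\begin{equation}
\label{Kn}
\|K^{*n}(t)\|_{L^1}\leq\frac{t^{2n-1}}{(2n-1)!}.
\end{equation}
The unique solution in $L^\infty_{\rm loc}([0,\infty);L^1)$ is therefore
\begin{equation}
\label{eqrho}
\rho=S[f_0]+G*_{t,x}S[f_0],\qquad G=\sum_{n\geq1}(-1)^nK^{*n}.
\end{equation}
The Laplace transform of $\wh K$ is $L$, so that of $\wh G$ is $-L/(1+L)$ for $\Re z>1$. Hence
\begin{equation}
\label{Ghat}
\wh G(t,\xi)=-\frac1{2\pi i}\int_{\Re z=2}e^{zt}\frac{L(z,\xi)}{1+L(z,\xi)}\,dz .
\end{equation}
We shall see in \eqref{boundL} that $|L|\lesssim|z|^{-2}$. The integral thus converges absolutely, and no term comes from infinity when the line is shifted.

\begin{thm}
\label{thmkernel}
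Assume \eqref{norma} and \eqref{muanal}. Then
\begin{equation}
\label{Gshort}
\|G(t)\|_{L^1}\lesssim t,\qquad\|G(t)\|_{L^\infty}\lesssim t^{1-d},\qquad 0<t\leq1 .
\end{equation}
If {\rm (H)} also holds, then $G=G^R+G^S_++G^S_-$, where $\wh{G^S_\pm}=A_\pm e^{tZ_\pm}$ with $A_\pm$ and $Z_\pm$ as in Theorem \ref{thm1}, and for all $t>0$,
\begin{align}
\label{GR}
|G^R(t,x)|&\lesssim\frac1{t\,(t+|x|)^{d+1}},&\|G^R(t)\|_{L^1}&\lesssim\frac1{(1+t)^2},\\
\label{GS}
\|G^S_\pm(t)\|_{L^\infty}&\lesssim t^{-d/2},&\|G^S_\pm(t)\|_{L^2}&\lesssim1 .
\end{align}
\end{thm}

From now until the appendix, $\mu$ satisfies the assumptions of Theorem \ref{thm2}.

\section{Properties of the symbol \texorpdfstring{$L$}{L}}

\subsection{Estimates of \texorpdfstring{$1/L$}{1/L}}

We set $\lambda=|z|+|\xi|$. The next statement is the main step of the proof.

\begin{prop}
\label{propM}
There is $c>0$ with the following property. For $\xi\neq0$ and $\Re z\geq-2c|\xi|$, the symbol $L$ does not vanish, and
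\begin{align}
\label{boundL}
L&=\cO(\lambda^{-2}),\\
\label{boundM}
M:=\frac1L-z^2-Q&=\cO\big(|\xi|^3\lambda^{-1}\big).
\end{align}
\end{prop}

\begin{proof}
By \eqref{muanal}, we have $(\pa^\beta\wh\mu)(t\xi)=\cO\big((1+t|\xi|)^{d+1}e^{-R_0t|\xi|}\big)$ for $|\beta|\leq5$. Therefore
\[
\pa_t^j\wh K=\cO\big(|\xi|^{j-1}e^{-3R_0t|\xi|/4}\big),\qquad0\leq j\leq5,
\]
and the Laplace transform of $\pa_t^j\wh K$ is $\cO(|\xi|^{j-2})$ for $\Re z\geq-R_0|\xi|/2$. By \eqref{norma}, the values of $\pa_t^j\wh K$ at $t=0$, for $j=0,\dots,4$, are $0$, $1$, $0$, $-Q(\xi)$ and a cubic form in $\xi$. Integrating by parts zero, three and five times in \eqref{defL}, we find
\[
L=\cO(|\xi|^{-2}),\qquad z^3L-z=\cO(|\xi|),\qquad z^5L-z^3+Qz=\cO(|\xi|^3).
\]
It follows that
\begin{equation}
\label{approxinv}
L=\cO(\lambda^{-2}),\qquad(z^2+Q)L-1=\cO\big(|\xi|^3\lambda^{-3}\big).
\end{equation}
Indeed, for $|z|\leq|\xi|$ both claims follow from the first of the three relations. For $|z|\geq|\xi|$ they follow from the other two, since
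\[
z^3\big((z^2+Q)L-1\big)=(z^5L-z^3+Qz)+Q\,(z^3L-z).
\]

Next we show that $|L|\gtrsim\lambda^{-2}$. By \eqref{homog} we may take $|\xi|=1$. If $C$ is large and $|z|\geq C$, then \eqref{approxinv} gives $|(z^2+Q)L|\geq1/2$, which is enough. On the compact set $\{|z|\leq C,\ \Re z\geq0,\ |\xi|=1\}$, $L$ does not vanish, by (H). By continuity, $|L|$ stays bounded below if we relax $\Re z\geq0$ to $\Re z\geq-2c$, with $c\in(0,R_0/4]$ small.

Now \eqref{rules} gives $1/L=\cO(\lambda^2)$. Multiplying the second relation of \eqref{approxinv} by $-1/L$ yields \eqref{boundM}.
\end{proof}

\subsection{Zeroes of \texorpdfstring{$1+L$}{1+L}}

Let $\Omega(\xi)=\sqrt{1+Q(\xi)}$, and let $P=z^2+\Omega^2$ be the corresponding Klein-Gordon symbol. Since $1+1/L=P+M$, we have
\begin{equation}
\label{resolvent}
-\frac L{1+L}=-\frac1{P+M}=-\frac1P+\cR,\qquad\cR=\frac M{P(P+M)}.
\end{equation}
We estimate $\cR$ away from the zeroes of $P$, namely on
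\[
\cD_\xi=\big\{z:\ \Re z>-2c|\xi|,\ \ |z-i\Omega|>c|\xi|/2,\ \ |z+i\Omega|>c|\xi|/2\big\}.
\]

\begin{lem}
\label{lemR}
There is $\delta_0>0$, with $c\delta_0\leq1/2$, such that for $0<|\xi|<\delta_0$ and $z\in\cD_\xi$,
\begin{equation}
\label{boundR}
|P|\geq\frac{c|\xi|}2,\qquad|M|\leq\frac{|P|}2,\qquad\cR=\cO\Big(\frac{|\xi|^3}{\lambda|P|^2}\Big).
\end{equation}
\end{lem}

\begin{proof}
One factor of $P=(z-i\Omega)(z+i\Omega)$ has modulus at least $\Omega\geq1$, which gives the first bound. Both $Q$ and $M$ are $\cO(|\xi|^2)$. For small $\delta_0$, this gives the second bound, and shows that $P$ and $P+M$ are $\cO(|P|)$. The third bound then follows from \eqref{rules} and \eqref{boundM}.
\end{proof}

We shall integrate $\cR$ over three contours in $\cD_\xi$, two counterclockwise circles and an upward line:
\[
\Gamma_\pm(\xi)=\{|z\mp i\Omega|=c|\xi|\},\qquad\Gamma_0(\xi)=\{\Re z=-c|\xi|\}.
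\]
Their dependence on $\xi$ is harmless. Let $\Gamma$ be one of them. For $\xi$ close to a given $\xi_0$, the contour $\Gamma(\xi)$ can be deformed into $\Gamma(\xi_0)$ within $\cD_\xi$. By Cauchy's theorem we may then integrate over the fixed contour $\Gamma(\xi_0)$, differentiate under the integral sign, and set $\xi=\xi_0$. Thus
\begin{equation}
\label{freeze}
h=\cO(w)\quad\Longrightarrow\quad\int_{\Gamma(\xi)}h\,dz=\cO\Big(\int_{\Gamma(\xi)}w\,|dz|\Big)
\end{equation}
for all the integrands $h$ below. They are holomorphic in $z$, and those integrated over a line decay there at least like $|z|^{-2}$, together with their $\xi$-derivatives.

\begin{prop}
\label{propzeroes}
If $\delta_0$ is small enough and $0<|\xi|<\delta_0$, then $1+L(\cdot,\xi)$ has exactly two zeroes $Z_\pm(\xi)$ in the half-plane $\Re z>-2c|\xi|$. They are simple, and $-c|\xi|<\Re Z_\pm<0$. If $a_\pm(\xi)$ denotes the residue of $-L/(1+L)$ at $Z_\pm(\xi)$, then
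\begin{equation}
\label{aZ}
a_\pm=\pm\frac i2+\cO(|\xi|^2),\qquad Z_\pm=\pm i\Big(1+\frac Q2\Big)+\cO(|\xi|^3).
\end{equation}
\end{prop}

\begin{proof}
The zeroes of $1+L$ are those of $P+M$. By \eqref{boundR} there is none in $\cD_\xi$, and by Rouch\'e's theorem there is exactly one, counted with multiplicity, inside each circle $\Gamma_\pm$. In particular $\Re Z_\pm>-c|\xi|$, while (H) gives $\Re Z_\pm<0$. By \eqref{resolvent} and the residue theorem,
\[
a_\pm=\pm\frac i{2\Omega}+\frac1{2\pi i}\int_{\Gamma_\pm}\cR\,dz,\qquad
a_\pm\,(Z_\pm\mp i\Omega)=\frac1{2\pi i}\int_{\Gamma_\pm}(z\mp i\Omega)\,\cR\,dz .
\]
On $\Gamma_\pm$ we have $\lambda\geq1/2$, so $\cR=\cO(|\xi|)$ by \eqref{boundR}. We also have $z\mp i\Omega=\cO(|\xi|)$ there, and the circle has length $2\pi c|\xi|$. By \eqref{freeze}, the two integrals are $\cO(|\xi|^2)$ and $\cO(|\xi|^3)$ respectively. Since $\Omega=1+Q/2+\cO(|\xi|^4)$, the first identity gives the expansion of $a_\pm$. For small $\delta_0$ we then have $1/a_\pm=\cO(1)$, and the second identity gives the expansion of $Z_\pm$.
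\end{proof}

By \eqref{aZ}, and because $d+1\geq2$, $Z_\pm$ extends to a $C^2$ function at the origin, with Hessian $\pm\frac i2\na^2Q+O(|\xi|)$. The matrix $\na^2Q$ is invertible. We can therefore fix $\delta\in(0,\delta_0/3)$, once and for all, so that
\begin{equation}
\label{nondeg}
|Z_\pm(\xi)|\geq\frac12,\qquad|\na Z_\pm(\xi)-\na Z_\pm(\xi')|\gtrsim|\xi-\xi'|,\qquad\xi,\xi'\in B:=\{|\xi|\leq3\delta\}.
\end{equation}

\section{Kernel estimates}

\subsection{Short time estimates}
\label{secshort}

We first prove \eqref{Gshort}, which does not use (H). The $L^1$ bound follows by summing \eqref{Kn}. For the $L^\infty$ bound, set $\mu_s=s^{-d}\mu(\cdot/s)$. Then $K^{*n}(t)$ is the integral of $t_1\cdots t_n\,\mu_{t_1}*_x\dots*_x\mu_{t_n}$ over the simplex $t_1+\dots+t_n=t$. Some $t_j$ is at least $t/n$. We put that factor in $L^\infty$ and the others in $L^1$, and get
\[
\|K^{*n}(t)\|_{L^\infty}\leq\|\mu\|_{L^\infty}\Big(\frac nt\Big)^d\frac{t^{2n-1}}{(2n-1)!}.
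\]
It remains to sum over $n$.

\subsection{High frequency estimates}

Here the argument is the usual one for the torus, as in \cite{GNR}.

\begin{prop}
\label{prophigh}
There is $c_1\in(0,c]$ such that $\wh G(t,\xi)=\cO\big(|\xi|^{-1}e^{-c_1t|\xi|}\big)$ for $|\xi|>\delta/2$ and $t\geq0$.
\end{prop}

\begin{proof}
By \eqref{boundL}, $|L|\leq1/2$ when $\lambda$ exceeds some constant $C$. On the compact set $\{\lambda\leq C,\ |\xi|\geq\delta/2,\ \Re z\geq0\}$, $1+L$ does not vanish, by (H). By continuity, there is $c_1\in(0,c]$ such that $|1+L|\gtrsim1$ for $|\xi|\geq\delta/2$ and $\Re z\geq-2c_1|\xi|$. In this region, $L/(1+L)=\cO(\lambda^{-2})$ by \eqref{rules}. We move the line in \eqref{Ghat} to $\Re z=-c_1|\xi|$, on which $\int\lambda^{-2}|dz|\lesssim|\xi|^{-1}$, and we differentiate as in \eqref{freeze}.
\end{proof}

\subsection{Low frequency estimates: the regular part}

\begin{prop}
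\label{proplow}
For $0<|\xi|<\delta_0$ and $t\geq0$,
\[
\wh G(t,\xi)=a_+e^{tZ_+}+a_-e^{tZ_-}+J(t,\xi),\qquad J=\cO\big(|\xi|^2e^{-ct|\xi|}\big).
\]
\end{prop}

\begin{proof}
We move the line in \eqref{Ghat} to $\Gamma_0$, crossing the two poles $Z_\pm$, and we insert \eqref{resolvent}. The integral of $e^{zt}/P$ over $\Gamma_0$ is zero, as one sees by moving the line to $\Re z=-\infty$. The decomposition therefore holds with
\[
J=\frac1{2\pi i}\int_{\Gamma_0}e^{zt}\,\cR\,dz=\cO\Big(e^{-ct|\xi|}\int_{\Gamma_0}\frac{|\xi|^3}{\lambda|P|^2}\,|dz|\Big),
\]
by \eqref{boundR} and \eqref{freeze}. On the part of $\Gamma_0$ where $|z|\leq1/2$, we have $|P|\geq3/4$ and $\lambda\geq|\xi|$, so this part contributes at most $C|\xi|^2$ to the last integral. Elsewhere $\lambda\geq1/2$ and $|P|\geq\min_\pm|z\mp i\Omega|$, so the rest contributes at most
\[
2|\xi|^3\sum_\pm\int_\R\frac{d\tau}{c^2|\xi|^2+(\tau\mp\Omega)^2}=\frac{4\pi}c|\xi|^2 .\qedhere
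\]
\end{proof}

Thanks to the factor $|\xi|^2$, the return to physical space is elementary.

\begin{lem}
\label{lemfourier}
Let $\kappa>0$. If $m=\cO(|\xi|^2e^{-\kappa|\xi|})$ on $\R^d\setminus\{0\}$, then $|\cF^{-1}m(x)|\lesssim(1+|x|)^{-d-1}$.
\end{lem}

\begin{proof}
For $|\alpha|\leq d+1$, the function $\pa^\alpha m$ is integrable, since near the origin it is at worst of size $|\xi|^{1-d}$. Integrate by parts $|\alpha|$ times on $\{|\xi|>\varepsilon\}$. For fixed $x$, the boundary terms are of size $\varepsilon^{d-1}\varepsilon^{2-d}=\varepsilon$ at most. Letting $\varepsilon\to0$, we get $|x^\alpha\cF^{-1}m(x)|\lesssim\|\pa^\alpha m\|_{L^1}\lesssim1$.
\end{proof}

\subsection{Low frequency estimates: the singular part}

We use the classical argument which removes a ball of radius $t^{-1/2}$ around the stationary point and integrates by parts elsewhere; see \cite[Chapter VIII]{Stein}. We remove a second ball around $\xi=0$, so that the bounds \eqref{aZ} suffice.

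\begin{prop}
\label{propdisp}
Let $A=\cO(1)$ on $\R^d\setminus\{0\}$ be supported in $\{|\xi|\leq2\delta\}$, and let $U(t)=\cF^{-1}(Ae^{tZ_\pm})$. Then
\[
\|U(t)\|_{L^2}\lesssim1,\qquad\|U(t)\|_{L^\infty}\lesssim t^{-d/2},\qquad t>0 .
\]
\end{prop}

\begin{proof}
The $L^2$ bound follows from Plancherel's theorem, since $\Re Z_\pm\leq0$. For the $L^\infty$ bound, fix $(t,x)$ and set $\Phi(\xi)=Z_\pm(\xi)+ix\cdot\xi/t$. We must estimate $\int e^{t\Phi}A\,d\xi$, where $|e^{t\Phi}|\leq1$. All constants below are independent of $(t,x)$.

Let $\xi_*$ minimize $|\na\Phi|$ on $B$, and set $r(\xi)=\min(|\xi|,|\xi-\xi_*|)$. By \eqref{nondeg},
\[
2|\na\Phi(\xi)|\geq|\na\Phi(\xi)-\na\Phi(\xi_*)|\gtrsim|\xi-\xi_*|\geq r,\qquad\xi\in B .
\]
For $1\leq|\alpha|\leq d$, it then follows from \eqref{aZ} that
\[
|\pa^\alpha\na\Phi|\lesssim|\xi|^{1-|\alpha|}\leq r^{1-|\alpha|}\lesssim r^{-|\alpha|}|\na\Phi| .
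\]
By the Leibniz rule, the vector field $V=\overline{\na\Phi}/|\na\Phi|^2$ satisfies $|\pa^\alpha V|\lesssim r^{-1-|\alpha|}$ on $B\setminus\{0,\xi_*\}$, for $|\alpha|\leq d$. Now set
\[
\widetilde A(\xi)=A(\xi)\big(1-\chi(\sqrt t\,\xi)\big)\big(1-\chi(\sqrt t\,(\xi-\xi_*))\big).
\]
Then $\|A-\widetilde A\|_{L^1}\lesssim t^{-d/2}$, and $\widetilde A$ is supported in $\{r\geq t^{-1/2}\}$. Moreover $|\pa^\alpha\widetilde A|\lesssim r^{-|\alpha|}$ for $|\alpha|\leq d$, because $\sqrt t\leq2/r$ wherever a derivative of one of the two cut-offs is non-zero. We integrate by parts $d$ times, using $e^{t\Phi}=t^{-1}V\cdot\na e^{t\Phi}$. Each step gains a factor $(tr^2)^{-1}$, so that
\[
\Big|\int e^{t\Phi}\widetilde A\,d\xi\Big|\lesssim\int_{r\geq t^{-1/2}}\frac{d\xi}{(tr^2)^d}\leq2\int_{|\xi|\geq t^{-1/2}}\frac{d\xi}{(t|\xi|^2)^d}\lesssim t^{-d/2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thmkernel}}

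The bounds \eqref{Gshort} were proved in Section \ref{secshort}. With $\chi_\delta=\chi(\cdot/\delta)$, we define
\[
A_\pm=\chi_\delta\,a_\pm,\qquad G^S_\pm(t)=\cF^{-1}\big(A_\pm e^{tZ_\pm}\big),\qquad G^R=G-G^S_+-G^S_- .
\]
Proposition \ref{propzeroes} gives the stated properties of $A_\pm$ and $Z_\pm$, and Proposition \ref{propdisp} gives \eqref{GS}. By Propositions \ref{prophigh} and \ref{proplow},
\begin{equation}
\label{GRhat}
\wh{G^R}=\chi_\delta J+(1-\chi_\delta)\wh G=\cO\big(|\xi|^2e^{-c_1t|\xi|}\big),\qquad\xi\neq0,\quad t\geq0 .
\end{equation}
Lemma \ref{lemfourier} therefore applies to $m(\xi)=t^2\wh{G^R}(t,\xi/t)$, uniformly in $t>0$. Since $\cF^{-1}m(y)=t^{d+2}G^R(t,ty)$, this is the pointwise bound in \eqref{GR}. It implies $\|G^R(t)\|_{L^1}\lesssim t^{-2}$.

For $t\leq1$, we treat the two terms of \eqref{GRhat} separately. The inverse Fourier transform of the first is bounded in $L^1$ by Lemma \ref{lemfourier}, because $\chi_\delta J=\cO(|\xi|^2e^{-|\xi|})$. That of the second is $G-(\cF^{-1}\chi_\delta)*_xG$, which is bounded in $L^1$ by \eqref{Gshort}. This completes the proof of \eqref{GR}. \qed

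\section{Proof of Theorem \ref{thm2}}

A change of variables gives
\begin{equation}
\label{Sformula}
S[g](t,x)=t^{-d}\int_{\R^d}g\Big(y,\frac{x-y}t\Big)\,dy .
\end{equation}
Together with Fubini's theorem and interpolation, this yields the dispersive estimate of free transport \cite{BD}:
\begin{equation}
\label{free}
\|S[g](t)\|_{L^1}+t^{d/2}\|S[g](t)\|_{L^2}+t^d\|S[g](t)\|_{L^\infty}\lesssim\|g\|_X .
\end{equation}
We abbreviate $S=S[f_0]$. In view of \eqref{eqrho}, we set
\[
\rho^R=S+G^R*_{t,x}S,\qquad\rho^S_\pm=G^S_\pm*_{t,x}S .
\]
Let $t\geq2$. Since $\|G^R(t)\|_{L^1}$ is integrable in time, $\|\rho^R(t)\|_{L^1}\lesssim\|f_0\|_X$. By \eqref{GR} and \eqref{free}, we also have
\[
\|\rho^R(t)\|_{L^\infty}\lesssim\Big(\frac1{t^d}+\int_0^{t/2}\frac{ds}{(t-s)^{d+2}}+\int_{t/2}^t\frac{ds}{(1+t-s)^2s^d}\Big)\|f_0\|_X\lesssim\frac{\|f_0\|_X}{t^d}.
\]
This proves \eqref{estR}.

For the singular parts, let $U$ be any kernel as in Proposition \ref{propdisp}. Then
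\begin{equation}
\label{US}
\|U(t-s)*_xS[g](s)\|_{L^\infty}\lesssim t^{-d/2}\|g\|_X,\qquad0\leq s\leq t .
\end{equation}
Indeed, we estimate the two factors in $L^\infty$ and $L^1$ when $s\leq t/2$, and both in $L^2$ when $s\geq t/2$. Taking $U=G^S_\pm$ and integrating over $s\in[0,t]$ gives \eqref{estS0}.

To prove \eqref{estS1}, set $g=\na_v\cdot(vf_0)$, so that $\|g\|_X\lesssim\|f_0\|_X+\|\langle v\rangle\na_vf_0\|_X$. Differentiating \eqref{Sformula} shows that $s\,\pa_sS=-S[g]$. Moreover $G^S_\pm=\pa_tW_\pm$, where $W_\pm(t)=\cF^{-1}(Z_\pm^{-1}A_\pm e^{tZ_\pm})$. By \eqref{aZ} and \eqref{nondeg}, $Z_\pm^{-1}A_\pm=\cO(1)$, so \eqref{US} also holds for $U=W_\pm$. An integration by parts on $[1,t]$ gives
\begin{multline*}
\rho^S_\pm(t)=\int_0^1G^S_\pm(t-s)*_xS(s)\,ds+W_\pm(t-1)*_xS(1)-W_\pm(0)*_xS(t)\\
-\int_1^tW_\pm(t-s)*_xS[g](s)\,\frac{ds}s .
\end{multline*}
By \eqref{US}, the first three terms are bounded in $L^\infty$ by $Ct^{-d/2}\|f_0\|_X$, and the last one by $Ct^{-d/2}(\log t)\|g\|_X$. This proves \eqref{estS1}. \qed

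\section{Appendix: Equilibria satisfying the assumptions of Theorem \ref{thm2}}

\begin{prop}
\label{propHNR}
The assumptions of \cite{HNR} recalled in Section 2 imply \eqref{norma}, \eqref{muanal} and {\rm (H)}.
\end{prop}

\begin{proof}
The conditions \eqref{norma} are among those assumptions. By \eqref{muanalHNR}, the functions $h_j=\xi_j\wh\mu$ and their distributional derivatives up to order $d+8$ are bounded by $Ce^{-R_0|\xi|}$. In particular $h_j\in C^{d+7}$. We have
\[
\wh\mu(\xi)=\int_0^1(\pa_1h_1)(\theta\xi_1,\xi_2,\dots,\xi_d)\,d\theta,\qquad\wh\mu(\xi)=\sum_{j=1}^d\frac{\xi_j}{|\xi|^2}h_j(\xi).
\]
The first formula shows that $\wh\mu\in C^{d+6}$, and the second gives the required decay for $|\xi|\geq1$. This proves \eqref{muanal}.

Since $\frac{i\xi}{|\xi|^2}\cdot\cF(\na\mu)(t\xi)=-\wh K(t,\xi)$, the symbols $m_{VP}$ and $m_{KE}$ are the Laplace transforms of $-\wh K$ and $-\pa_t^2\wh K$. In other words,
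\[
1-m_{VP}=1+L,\qquad1-m_{KE}=z^2L .
\]
Fix a unit vector $\omega$. By \eqref{homog}, (H1) at $\xi=r\omega$ shows that $L(z,\omega)\neq-r^2$ for $\Re z\geq0$, whatever $r>0$. By (H2), $L(\cdot,\omega)$ has no zero on the imaginary axis, the origin included. If it had a zero with $\Re z>0$, then by the open mapping theorem it would take negative values nearby, which we have just excluded. Hence (H) holds.
\end{proof}

The last statement is a form of the classical criterion of Penrose \cite{Penrose}. For a unit vector $\omega$, let $\varphi_\omega(u)=\int_{\omega^\perp}\mu(u\omega+w)\,dw$ be the marginal of $\mu$ in the direction $\omega$. When $d=1$, this means $\varphi_\omega(u)=\mu(u\omega)$.

\begin{prop}
\label{propradial}
Assume \eqref{norma} and \eqref{muanal}. If every marginal $\varphi_\omega$ is even and satisfies $\varphi_\omega'<0$ on $(0,\infty)$, then {\rm (H)} holds. This is the case when $\mu=F(|v|^2/2)$ with $F'<0$, so that Theorem \ref{thm2} implies Theorem \ref{thm1}.
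\end{prop}

\begin{proof}
Write $\varphi=\varphi_\omega$. The function $\wh\mu(t\omega)=\wh\varphi(t)$ is real and even, and $t\wh\varphi(t)=-\int_\R\sin(tu)\varphi'(u)\,du$. Hence
\[
L(z,\omega)=\int_\R\frac{-u\varphi'(u)}{z^2+u^2}\,du,\qquad\Re z>0,
\]
and the numerator is positive for $u\neq0$. If $z$ is not real, then $\Im z^2\neq0$, so $\Im L\neq0$. On $(0,\infty)$, the function $L(\cdot,\omega)$ is positive and decreasing, so $L(0,\omega)>0$ as well. Finally, for real $\tau\neq0$, Fourier inversion gives
\[
\Im L(i\tau,\omega)=-\int_0^\infty\sin(\tau t)\,t\,\wh\varphi(t)\,dt=\pi\varphi'(\tau)\neq0 .
\]
This proves (H). In the radial case, $\varphi$ is even and $\varphi'(u)=u\int_{\omega^\perp}F'\big(\frac{u^2+|w|^2}2\big)\,dw<0$ for $u>0$.
\end{proof}

\end{document}
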